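\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Relativistic Kepler problems in arbitrary electromagnetic fields]{Relativistic Kepler problems in arbitrary electromagnetic fields: infinitely many periodic solutions on almost every energy level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
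We consider the Lorentz force equation
\[
\frac{\dd}{\dd t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)=\nabla V(x)+B(x)\dot x
\]
in any dimension $d\ge2$, where $V$ has finitely many attractive Coulomb singularities and $B$ is a static magnetic field. No smallness, symmetry, sign or growth condition is imposed on the external fields. We prove that almost every energy between an explicit threshold and Ma\~n\'e's critical value carries infinitely many collision-free periodic orbits, with bounded periods. The energy range is optimal for the pure Kepler problem, and an example shows that ``almost every'' cannot be replaced by ``every''.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{section-1}

This paper deals with periodic solutions of prescribed energy for the equation
\begin{equation}\label{eq-main}
\frac{\dd}{\dd t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)=\nabla V(x)+B(x)\dot x,
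\qquad x\in\Omega:=\R^d\setminus\{a_1,\dots,a_N\},
\end{equation}
where $d\ge2$, $N\ge1$, $m,c>0$, and $B=(DA)^{\top}-DA$ for a vector potential $A$. For $d=3$ one has $B\dot x=\dot x\wedge\operatorname{curl}A$. Solutions are always classical and take values in $\Omega$, so they have no collisions with the centres $a_i$. They conserve the energy
\[
\mathcal{E}(x)=\frac{mc^2}{\sqrt{1-|\dot x|^2/c^2}}-V(x).
\]
Our standing assumption is the following.
\begin{itemize}
\item[$(H)$] $V\in\mathcal{C}^1(\Omega)$, $A\in\mathcal{C}^1(\R^d,\R^d)$, and there are $\alpha_1,\dots,\alpha_N>0$ and $\delta\in[0,1)$ such that, for every $i$,
\[
U_i(x):=V(x)-\frac{\alpha_i}{|x-a_i|}=O\bigl(|x-a_i|^{-\delta}\bigr),\qquad\text{as $x\to a_i$.}
\]
\end{itemize}

The model case is the perturbed relativistic Kepler problem, with one centre at the origin and $V=\alpha/|x|+\varepsilon U$. For $\varepsilon$ small and $A=0$, Boscaggin, Feltrin and Papini \cite{BFP1} found a nearly-circular periodic solution for each energy in $(0,mc^2)$, when $d=2$ or $d=3$. Bifurcation from non-circular solutions is treated in \cite{BDF} in the plane, and in \cite{BFP2} in space, where small magnetic terms are allowed. These results start from the explicit solutions of the integrable problem, and it is natural to ask what is left of them when the external field is not small.

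For the fixed-period problem, non-perturbative multiplicity results are given in \cite{BDP1,BDP2}. Much less is available at fixed energy. The relativistic Maupertuis principle of \cite{BDM} was first applied to singularities stronger than the Coulomb one, which is critical for that functional. The closest earlier work is the recent paper \cite{BFP3}. It concerns one centre, $A=0$, and potentials satisfying the global condition
\begin{equation}\label{eq-AR}
0<\lambda V(x)\le-\langle\nabla V(x),x\rangle,\qquad\text{for every $x\ne0$,}
\end{equation}
for some $\lambda>0$. It provides one periodic solution, under a further quantitative inequality which, for $d\ge3$, confines the energy to a short interval below $mc^2$.

Here we drop all global conditions, allow an arbitrary magnetic field and several centres, and obtain infinitely many solutions. The relevant energies lie between two numbers. The first one depends only on the behaviour of $V$ at the centres:
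\[
h_-:=\max_{i}\,\limsup_{x\to a_i}\bigl(-U_i(x)-\langle\nabla U_i(x),x-a_i\rangle\bigr).
\]
If each $U_i$ is of class $\mathcal{C}^1$ across $a_i$, then simply $h_-=-\min_iU_i(a_i)$. The second one is Ma\~n\'e's critical value
\[
h_+:=\sup\frac1T\int_0^T\Bigl(mc^2\sqrt{1-|\dot x|^2/c^2}-V(x)-\langle A(x),\dot x\rangle\Bigr)\dd t,
\]
where the supremum runs over all $T>0$ and all $T$-periodic $\mathcal{C}^1$ curves with $|\dot x|<c$ that are contractible in $\Omega$. Both numbers may be infinite. Constant curves give
\begin{equation}\label{eq-hplus}
h_+\ge mc^2-\inf_\Omega V.
\end{equation}

\subsection{Almost every energy}\label{section-1.1}

We write $\varrho(x)=\min_i|x-a_i|$. Our main result is the following.

\begin{theorem}\label{teo-main}
Assume $(H)$. Then, for almost every $h\in(h_-,h_+)$, equation \eqref{eq-main} has infinitely many geometrically distinct periodic solutions with energy $h$.

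More precisely, for every compact interval $J\subset(h_-,h_+)$ there is $C>0$ with the following property. For each $T>0$, and for all $h\in J$ outside a set of measure at most $C/T$, there is a sequence $(x_n)$ of non-constant periodic solutions of \eqref{eq-main}, with energy $h$ and minimal period at most $T$, such that
\[
0<\min_{t\in\R}\varrho(x_n(t))\to0.
\]
\end{theorem}

Nothing is assumed at infinity. In particular, the Hill region $\{h+V\ge mc^2\}$ may be unbounded. For $V=\alpha/|x|+\varepsilon U$, with any $U\in\mathcal{C}^1(\R^d)$, any $A$ and any $\varepsilon\in\R$, the theorem covers almost every energy in
\[
\bigl(-\varepsilon U(0),\,mc^2-\inf V\bigr).
\]
For the pure Kepler problem $(h_-,h_+)=(0,mc^2)$, and there are no periodic solutions at other energies (see Remark~\ref{rem-range}). Thus neither endpoint can be improved in general. Repulsive centres can be added as well (see Remark~\ref{rem-repulsive}).

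As an application, we consider the relativistic hydrogen atom in uniform fields of any strength and any mutual orientation.

\begin{corollary}\label{cor-uniform}
Let $\alpha>0$ and let $\mathbf{E},\mathbf{B}\in\R^3$ be not both zero. Then, for almost every $h>0$, the equation
\[
\frac{\dd}{\dd t}\left(\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}\right)=-\alpha\frac{x}{|x|^3}+\mathbf{E}+\dot x\wedge\mathbf{B},\qquad x\in\R^3\setminus\{0\},
\]
has infinitely many geometrically distinct periodic solutions with energy $h$, where $V=\alpha/|x|+\langle\mathbf{E},x\rangle$.
\end{corollary}

Theorem~\ref{teo-main} may be compared with the almost existence theorems for regular systems \cite{HZ,St,Co}. These give one periodic orbit on almost every level, and in that generality infinitely many cannot be expected: a harmonic oscillator with rationally independent frequencies has only $d$ periodic orbits on each level. Infinitely many orbits on almost every subcritical level are known for exact magnetic flows on closed surfaces \cite{AMMP}, by an argument based on local minimizers in dimension two. In our case the multiplicity is produced by the Coulomb singularity, in every dimension.

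\subsection{The exceptional energies}\label{section-1.2}

The null set in Theorem~\ref{teo-main} cannot be removed, even if one asks for a single solution and there is no magnetic field.

\begin{theorem}\label{teo-example}
Let $d=2$, $A=0$ and $\alpha>0$. There is $U\in\mathcal{C}^\infty(\R^2)$, vanishing near the origin, such that for $V=\alpha/|x|+U$ one has $h_-<mc^2<h_+$, but equation \eqref{eq-main} has no periodic solution and no equilibrium with energy $mc^2$.
\end{theorem}

On the other hand, a condition of virial type gives existence at an individual energy.

\begin{theorem}\label{teo-every}
Assume $(H)$ with $N=1$ and $a_1=0$, and let $h>h_-$. Suppose that, for some $\bar R>0$, one has $h+V<mc^2$ on the sphere $|x|=\bar R$ and
\begin{equation}\label{eq-virial}
\inf\bigl\{-\langle\nabla V(x),x\rangle-c\,|A(x)+B(x)x| \colon 0<|x|\le\bar R,\ h+V(x)\ge mc^2\bigr\}>0.
\end{equation}
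Then equation \eqref{eq-main} has a non-constant periodic solution with energy $h$.
\end{theorem}

For $A=0$ and $V$ satisfying $(H)$ and \eqref{eq-AR}, this applies to every $h\in(h_-,mc^2)$, because \eqref{eq-AR} forces $V\to0$ at infinity. For such potentials and energies, the quantitative restriction of \cite{BFP3} is therefore unnecessary. We point out that \cite{BFP3} allows somewhat more general remainders at the origin than $(H)$, and that our method does not locate the solutions near circular orbits, as \cite{BFP1} does. We do not know whether a bounded regular level with a strong magnetic field can be free of periodic orbits.

\subsection{Comments about the proof and plan of the paper}\label{section-1.3}

We use the free-period action functional, with proper time as the independent variable. Let $m=c=1$ and $\alpha=\alpha_1$. Very close to the centre $a_1$, one turn around it costs an action close to $2\pi\alpha$, whatever the energy and the external fields are. We exploit this to construct min--max levels $b_k(h)$, non-decreasing in $h$, such that
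\begin{equation}\label{eq-key}
2\pi k\alpha-1\le b_k(h)\le2\pi k\alpha+C_0,\qquad\text{for every $h\in J$,}
\end{equation}
with $C_0$ independent of $k$. This is the key estimate. The levels diverge, but their variation on $J$ stays bounded. By Fatou's lemma, $\liminf_k b_k'(h)$ is then finite for almost every $h$. The derivative $b_k'(h)$ bounds the period of a solution at level $b_k(h)$. We thus get solutions with bounded period and diverging action, and these cannot be iterates of finitely many orbits.

Compactness can fail in two ways. Periods may diverge, and this is handled by Struwe's monotonicity argument \cite{St} (see also \cite{Co,Ab}). Loops may also shrink to a centre with finite action. In \cite{BFP3} this is ruled out for one low level, through a positive penalization, a blow-up analysis and, for $d\ge3$, Morse index bounds. We use instead a negative penalization, which tends to $-\infty$ with the period. Since $h>h_-$, it creates no new critical points at the levels under consideration.

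Detecting non-trivial families of loops by a degree goes back to Bahri and Rabinowitz \cite{BR}. Our families are modelled on the classical cycles made of half great circles \cite{BS}. The mountain pass between small and large loops is present, for $k=1$, in \cite{BFP3}.

\smallskip

Section~\ref{section-2} sets up the variational framework. In Section~\ref{section-3} we construct the levels $b_k$ and prove \eqref{eq-key}. Theorem~\ref{teo-main} and Corollary~\ref{cor-uniform} are proved in Section~\ref{section-4}, and Theorems~\ref{teo-example} and~\ref{teo-every} in Section~\ref{section-5}.

\section{Preliminaries}\label{section-2}

Replacing $t$, $V$, $A$, $h$ by $ct$, $V/(mc^2)$, $A/(mc)$, $h/(mc^2)$, we assume from now on that $m=c=1$. We denote by $D_R$ the closed ball of radius $R$ centred at the origin.

\subsection{The action functional in proper time}\label{section-2.1}

Define
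\[
G(r)=\begin{cases}(r^2-1)/2,& \text{if $r\ge1$,}\\ r-1,&\text{if $r\le1$,}\end{cases}
\qquad\qquad W_h(x)=G(h+V(x)).
\]
The function $G$ is convex and of class $\mathcal{C}^1$, with $G'(r)=\max\{r,1\}$ and $G(r)\le r^2/2$. Let
\[
H=H^1(\R/\mathbb{Z},\R^d),\qquad\Lambda=\{u\in H\colon u(t)\in\Omega\text{ for every }t\}.
\]
For $(u,\tau)\in\Lambda\times(0,+\infty)$ we set
\[
\cK=\frac1{2\tau}\int_0^1|u'|^2,\qquad \cP=\tau\int_0^1W_h(u),\qquad
\cA_h(u,\tau)=\cK+\cP+\int_0^1\langle A(u),u'\rangle.
\]
This functional is of class $\mathcal{C}^1$, and the derivative of its last term in the direction $\xi\in H$ is $\int_0^1\langle B(u)u',\xi\rangle$. We identify a closed path $y\colon[0,\tau]\to\Omega$ of class $H^1$ with the pair $(y(\tau\,\cdot),\tau)$, and call $\tau$ its duration. Then
\[
\cA_h(y)=\int_0^\tau\Bigl(\tfrac12|y'|^2+W_h(y)+\langle A(y),y'\rangle\Bigr)\dd s,
\]
so the action is additive under concatenation. Finally, let
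\[
\cT_h(u,\tau)=\tau\int_0^1G'(h+V(u))\ \ge\ \tau .
\]
By the convexity of $G$,
\begin{equation}\label{eq-convex}
\cA_{h+\epsilon}\ge\cA_h+\epsilon\,\cT_h,\qquad\text{for every $\epsilon>0$.}
\end{equation}

The next lemma is a version of the Maupertuis principle of \cite{BDM,BFP3}, with a magnetic term.

\begin{lemma}\label{lem-proper}
A critical point $(u,\tau)$ of $\cA_h$ gives, after a change of time, a periodic solution $x$ of \eqref{eq-main} with energy $h$ and period $T=\cT_h(u,\tau)$. Moreover,
\begin{equation}\label{eq-action}
\cA_h(u,\tau)=\int_0^T\Bigl(-\langle\nabla V(x),x\rangle+\langle A(x)+B(x)x,\dot x\rangle\Bigr)\dd t,
\end{equation}
and $x$ is non-constant if $\cA_h(u,\tau)\neq0$.
\end{lemma}

\begin{proof}
The function $y(s)=u(s/\tau)$ is a $\tau$-periodic $\mathcal{C}^2$ solution of $y''=\nabla W_h(y)+B(y)y'$. Since $B$ is skew-symmetric, $\frac12|y'|^2-W_h(y)$ is constant. The condition $\partial_\tau\cA_h=0$ means $\cK=\cP$, so this constant is zero. Hence $W_h(y)\ge0$, and $\Gamma:=h+V(y)$ satisfies
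\[
\Gamma=\sqrt{1+|y'|^2},\qquad \nabla W_h(y)=\Gamma\,\nabla V(y).
\]
Define $t$ by $\dd t=\Gamma\,\dd s$ and set $x(t)=y(s)$. Then $x$ has period $\cT_h(u,\tau)$ and $\dot x=y'/\Gamma$, so that $(1-|\dot x|^2)^{-1/2}=\Gamma$. Thus $x$ has energy $h$ and its momentum is $y'$. The $t$-derivative of the momentum is $y''/\Gamma=\nabla V(x)+B(x)\dot x$, which is \eqref{eq-main}.

We also have $\cA_h(u,\tau)=\int_0^\tau(|y'|^2+\langle A(y),y'\rangle)\,\dd s$, which vanishes if $y$ is constant. Writing $\int|y'|^2=-\int\langle y,y''\rangle$ gives \eqref{eq-action}.
\end{proof}

\subsection{Loops with negative action}\label{section-2.2}

The condition $h<h_+$ is used only through the following lemma.

\begin{lemma}\label{lem-negative}
Let $h<h_+$ and $x_0\in\Omega$. There are Lipschitz closed paths $\beta$, based at $x_0$ and contractible in $\Omega$, with $\cA_h(\beta)$ arbitrarily negative.
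\end{lemma}

\begin{proof}
By the definition of $h_+$, there is a contractible closed curve $x$ with
\[
\int_0^T\bigl(\Gamma-w+\langle A(x),\dot x\rangle\bigr)\dd t<0,\qquad\text{where }\ \Gamma=h+V(x),\quad w=\sqrt{1-|\dot x|^2}.
\]
Put $g=(\Gamma+1)/(1+w)$ where $\Gamma\ge1$, and $g=1$ elsewhere. The function $g$ is measurable and bounded, and $g\ge1$. We have
\[
\tfrac12\,g\,|\dot x|^2+\frac{G(\Gamma)}{g}\le\Gamma-w.
\]
Indeed, equality holds where $\Gamma\ge1$, while elsewhere the inequality reads $\frac12|\dot x|^2\le1-w$. Reparametrizing by $\dd s=\dd t/g$, we get a Lipschitz closed path $y$ with $\cA_h(y)<0$. Now go from $x_0$ to $y(0)$ along a fixed path in $\Omega$, run through $y$ many times, and come back along the same path.
\end{proof}

\section{The min--max scheme}\label{section-3}

Throughout this section we fix $J=[h_1,h_2]\subset(h_-,h_+)$. After a translation we assume $a_1=0$, and we write $\alpha=\alpha_1$.

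\subsection{Families of loops with $k$ turns}\label{section-3.1}

Let $k\ge1$ be an integer and let $L=2\pi(k+1)$. Fix $\nu\in\mathbb{S}^{d-1}$. We first define a compact manifold $Z$ and a family of closed unit-speed curves $\omega_z\colon[0,L]\to\mathbb{S}^{d-1}$, for $z\in Z$, all based at $\nu$.
\begin{itemize}
\item If $d=2$, then $Z$ is a point and $\omega_z$ runs $k+1$ times around $\mathbb{S}^1$.
\item If $d\ge3$, let $j=2k+1$, let $\Sigma=\mathbb{S}^{d-1}\cap\nu^\perp$ be the equator, and fix $z_{j+1}\in\Sigma$. We take $Z=\Sigma^j$ and, for $z=(z_1,\dots,z_j)$,
\[
\omega_z(\theta)=\nu\cos\theta+z_i|\sin\theta|,\qquad\theta\in[(i-1)\pi,i\pi],\quad i=1,\dots,j+1.
\]
\end{itemize}

By $(H)$, there are $r_0\in(0,1)$ and $C_1>0$ such that $D_{r_0}$ contains no other centre and
\begin{equation}\label{eq-upperW}
W_h(x)\le\frac{\alpha^2}{2|x|^2}+\frac{C_1}{|x|^{1+\delta}},\qquad\text{for $0<|x|\le r_0$ and $h\in J$.}
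\end{equation}
Set $p=2/(1-\delta)\ge2$ and
\[
r(\theta)=r_0\bigl(1+\min\{\theta,L-\theta\}\bigr)^{-p},\qquad\theta\in[0,L].
\]
This profile is chosen so that the following bounds do not depend on $k$:
\begin{equation}\label{eq-profile}
\int_0^L\Bigl(\frac{r'}{r}\Bigr)^{2}\le2p^2,\qquad\int_0^Lr^{1-\delta}\le2,\qquad\int_0^L(r+|r'|)\le4.
\end{equation}

For $\lambda\in(0,1]$, let $\gamma_k(z,\lambda)$ be the closed curve $\theta\mapsto\lambda r(\theta)\omega_z(\theta)$, parametrized by the time $s$ given by $\dd s=\alpha^{-1}\lambda^2r(\theta)^2\,\dd\theta$. It spirals towards the centre and then back. Its duration is $\lambda^2\tau_k$, where
\[
\tau_k:=\frac1\alpha\int_0^Lr^2\ \ge\ \tau_*:=\frac{r_0^2}{4^p\alpha}.
\]
By \eqref{eq-upperW} and \eqref{eq-profile}, for $h\in J$,
\begin{equation}\label{eq-spiral}
\begin{aligned}
\cA_h(\gamma_k(z,\lambda))&\le\int_0^L\left[\frac\alpha2\Bigl(1+\Bigl(\frac{r'}r\Bigr)^2\Bigr)+\frac\alpha2+\frac{C_1}{\alpha}(\lambda r)^{1-\delta}\right]\dd\theta+4\max_{D_{r_0}}|A|\\
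&\le2\pi k\alpha+C_2,
\end{aligned}
\end{equation}
with $C_2>0$ independent of $k$, $z$, $\lambda$ and $h$.

By Lemma~\ref{lem-negative}, there is a contractible closed path $\beta$, based at $r_0\nu$, with $\cA_{h_2}(\beta)\le-C_2-2$. We choose closed paths $\beta_\lambda$ in $\Omega$, for $\lambda\in[1,2]$, all based at $r_0\nu$, as follows. For $\lambda\in[1,3/2]$ the path is constant, and its duration grows linearly from zero to that of $\beta$. For $\lambda\in[3/2,2]$ the duration is fixed, and the path is deformed, continuously in $H^1$, into $\beta_2=\beta$. These paths do not depend on $k$. For $\lambda\in[1,2]$, let $\gamma_k(z,\lambda)$ be $\gamma_k(z,1)$ followed by $\beta_\lambda$.

We have defined a continuous map $\gamma_k\colon Z\times(0,2]\to\Lambda\times(0,+\infty)$. Put $C_0=C_2+\sup_\lambda\cA_{h_2}(\beta_\lambda)\geq C_2$. By \eqref{eq-spiral} and the monotonicity of $\cA_h$ in $h$,
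\begin{equation}\label{eq-family}
\cA_h(\gamma_k(z,\lambda))\le2\pi k\alpha+C_0,\qquad\cA_h(\gamma_k(z,2))\le2\pi k\alpha-2,
\end{equation}
for all $z$, $\lambda$ and $h\in J$. Moreover, there is $R_0$, independent of $k$, such that all these loops and all the centres lie in the interior of $D_{R_0}$.

\subsection{An intersection property}\label{section-3.2}

For $u\in\Lambda$, let $\Theta(u)$ be the length of the spherical curve $u/|u|$. Notice that $\Theta(u)\le\int_0^1|u'|/|u|$.

\begin{lemma}\label{lem-link}
Let $\tau_0\in(0,\tau_*)$ and let $\lambda_0>0$ satisfy $\lambda_0^2\tau_k<\tau_0$. Let $\gamma\colon Z\times[\lambda_0,2]\to\Lambda\times(0,+\infty)$ be homotopic to $\gamma_k$ relative to $Z\times\{\lambda_0,2\}$. Then the image of $\gamma$ contains a point $(u,\tau_0)$ with $\Theta(u)\ge2\pi k$.
\end{lemma}

\begin{proof}
The duration of $\gamma(z,\lambda)$ is smaller than $\tau_0$ for $\lambda=\lambda_0$, and larger for $\lambda=2$. If $d=2$, all the loops wind $k+1$ times around the origin, and the intermediate value theorem concludes the proof.

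Let $d\ge3$. Choose $q,q'\in\Sigma$ such that $q$, $-q$, $q'$, $z_{j+1}$ are distinct, and set
\[
q_i=(-1)^iq\quad\text{for $i=1,\dots,2k$,}\qquad q_j=q'.
\]
A closed spherical curve which visits $q_1,\dots,q_j$ in this cyclic order has length at least
\[
(2k-1)\pi+\operatorname{dist}(q,q')+\operatorname{dist}(q',-q)=2\pi k .
\]
Let $\Delta\subset(\R/\mathbb{Z})^j$ be the open set of $j$-tuples of distinct points that are in positive cyclic order. Writing $\gamma(z,\lambda)=(u,\tau)$, define
\[
\Phi_\gamma\colon Z\times(\lambda_0,2)\times\Delta\to(\mathbb{S}^{d-1})^j\times(0,+\infty),\qquad
\Phi_\gamma(z,\lambda,t)=\left(\frac{u(t_1)}{|u(t_1)|},\dots,\frac{u(t_j)}{|u(t_j)|},\tau\right).
\]
It suffices to show that $\Phi_\gamma$ takes the value $\mathbf{q}=(q_1,\dots,q_j,\tau_0)$.

The domain and the target are manifolds without boundary of the same dimension $j(d-1)+1$. Along the homotopy from $\gamma_k$ to $\gamma$, the preimage of $\mathbf{q}$ stays in a compact subset of the domain. Indeed, the map extends continuously to $Z\times[\lambda_0,2]\times\overline\Delta$. For $\lambda\in\{\lambda_0,2\}$ we have $\tau\ne\tau_0$. On $\partial\Delta$ two cyclically consecutive times coincide, whereas cyclically consecutive points $q_i$ are distinct. Hence the degree modulo $2$ at $\mathbf{q}$ is well defined, and it is the same for $\Phi_\gamma$ and $\Phi_{\gamma_k}$.

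Let us compute it for $\gamma_k$. The equation $\tau=\tau_0$ has the only solution $\lambda=\sqrt{\tau_0/\tau_k}\in(\lambda_0,1)$. For $\lambda\le1$ we have $u/|u|=\omega_z\circ\theta$, where $\theta\colon[0,1]\to[0,L]$ is an increasing homeomorphism independent of $z$ and $\lambda$. The curve $\omega_z$ meets $\Sigma$ exactly at the parameters $(i-\frac12)\pi$, in the points $z_i$, for $i=1,\dots,j+1$. The last of these points differs from every $q_i$. So $\theta(t_1),\dots,\theta(t_j)$ must be the first $j$ of these parameters, in cyclic order. There are exactly $j$ ways of arranging this, and each of them determines $z$. Near each of these $j$ solutions $\Phi_{\gamma_k}$ is a local homeomorphism, because $(z_i,\theta)\mapsto\nu\cos\theta+z_i|\sin\theta|$ is one where $\sin\theta\ne0$. Since $j$ is odd, the degree is non-zero.
\end{proof}

\subsection{Truncation, penalization and compactness}\label{section-3.3}

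Fix $R\ge R_0$ and a smooth function $\chi\colon\R^d\to[0,1]$, equal to $1$ on $D_R$ and to $0$ outside $D_{R+1}$. Until the end of Section~\ref{section-4.1}, we replace
\begin{equation}\label{eq-trunc}
V\ \text{ by }\ \chi V-(1-\chi)h_2,\qquad\quad A\ \text{ by }\ \chi A,
\end{equation}
without changing notation. This does not affect $(H)$, $h_-$ or \eqref{eq-family}. The constants denoted by $\kappa$ below may depend on $R$, but not on $h\in J$. The constant $C_0$ does not depend on $R$.

Now $A$ and $B$ are bounded, and outside $D_{R+1}$ we have $A=0$ and $W_h<0$. By $(H)$, $W_h\le\kappa_0(1+\varrho^{-2})$ on $\Omega$. Moreover, for each $\epsilon\in(0,1]$ there is $\kappa(\epsilon)>0$ such that, for every $i$,
\[
W_h(x)\ge(1-\epsilon)\frac{\alpha_i^2}{2|x-a_i|^2}-\kappa(\epsilon),\qquad
\left|\int_0^1\langle A(u),u'\rangle\right|\le\|A\|_\infty\sqrt{2\tau\cK}\le\epsilon\cK+\kappa(\epsilon)\tau.
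\]
Consequently,
\begin{equation}\label{eq-lower}
\cA_h(u,\tau)\ge(1-\epsilon)\left(\cK+\frac{\alpha_i^2\tau}{2}\int_0^1\frac{1}{|u-a_i|^2}\right)-2\kappa(\epsilon)\tau.
\end{equation}
This yields the usual strong force property (cf.~\cite{Go}):
\begin{itemize}
\item[$(SF)$] if $u_n\in\Lambda$ converges weakly in $H$ to $u\notin\Lambda$, $\tau_n\to\tau\in(0,+\infty)$ and $h_n\in J$, then $\cA_{h_n}(u_n,\tau_n)\to+\infty$.
\end{itemize}
Indeed, if $u(t_0)=a_i$, then $|u(t)-a_i|^2\le\|u'\|_{L^2}^2|t-t_0|$. Hence $\int_0^1|u-a_i|^{-2}=+\infty$, and Fatou's lemma applies.

Next, fix $\psi\in\mathcal{C}^1(\R)$ with $\psi=0$ on $[0,+\infty)$, $0\le\psi'\le1$, and $\psi'=1$ on $(-\infty,-1]$. For a parameter $\tau_0\in(0,1)$, we define the penalized functional
\[
\cI_h(u,\tau)=\cA_h(u,\tau)+\psi\bigl(\log(\tau/\tau_0)\bigr).
\]
Then $\cI_h\le\cA_h$, and the two functionals and their differentials agree for $\tau\ge\tau_0$. We regard $\Lambda\times(0,+\infty)$ as an open subset of the Hilbert space $X=H\times\R$, through the coordinates $(u,\log\tau)$. Distances and norms of differentials refer to $X$.

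The derivative of $\cI_h$ with respect to $\log\tau$ is $-\cK+\cP+\psi'$. Therefore
\begin{equation}\label{eq-KP}
\|\dd\cI_h(u,\tau)\|\le1\quad\Longrightarrow\quad\cK\le\cP+2.
\end{equation}
In that case $\cI_h\le2\cK+\cP+\kappa(1)\tau\le4+3\cP+\kappa(1)\tau$. Writing $\varrho(u)=\min_t\varrho(u(t))$, we obtain
\begin{equation}\label{eq-near}
\|\dd\cI_h(u,\tau)\|\le1\quad\Longrightarrow\quad\cI_h(u,\tau)\le4+\kappa_1\tau\bigl(1+\varrho(u)^{-2}\bigr),
\end{equation}
with $\kappa_1$ independent of $\tau_0$.

The next lemma is the point where the condition $h>h_-$ is used.

\begin{lemma}\label{lem-small}
For each $M>6$ there is $\bar\tau(M)\in(0,1)$ such that, if $\tau_0\le\bar\tau(M)$, then
\[
\inf\bigl\{\|\dd\cI_h(u,\tau)\|\colon h\in J,\ \tau\le\tau_0,\ 6\le\cI_h(u,\tau)\le M\bigr\}>0.
\]
\end{lemma}

\begin{proof}
We only need to consider points where $\|\dd\cI_h\|\le1$. If $\bar\tau\le1/\kappa_1$, then \eqref{eq-near} gives $\varrho(u)^2\le\kappa_1\tau$. Since $\psi(\log(\tau/\tau_0))\ge\log\tau$, inequality \eqref{eq-lower} with $\epsilon=1/2$ gives
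\[
\|u'\|_{L^2}^2=2\tau\cK\le4\tau\bigl(M+\log(1/\tau)+2\kappa(1/2)\bigr).
\]
Hence, if $\bar\tau$ is small enough, there is an index $i$ such that
\begin{equation}\label{eq-tiny}
\|u-a_i\|_{L^\infty}\le\tau^{2/5},\qquad\|u'\|_{L^2}\le\tau^{2/5}.
\end{equation}

Near $a_i$ we have $h+V\ge\alpha_i/(2|x-a_i|)\ge1$. A direct computation then gives
\[
2W_h+\langle\nabla W_h,x-a_i\rangle=(h+V)\bigl(h+U_i+\langle\nabla U_i,x-a_i\rangle\bigr)-1.
\]
Since $h\ge h_1>h_-$, the second factor is bounded below near $a_i$ by a positive constant. So the whole expression is at least $\kappa_2/|x-a_i|$ near $a_i$, for some $\kappa_2>0$.

We differentiate $\cI_h$ in the direction $(u-a_i,2)\in X$, which has norm at most $3$. The derivative of $\cK$ in this direction is zero. By \eqref{eq-tiny}, for $\bar\tau$ small enough,
\begin{align*}
\dd\cI_h(u,\tau)[(u-a_i,2)]
&=\tau\int_0^1\bigl(2W_h(u)+\langle\nabla W_h(u),u-a_i\rangle\bigr)+\int_0^1\langle B(u)u',u-a_i\rangle+2\psi'\\
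&\ge\kappa_2\tau^{3/5}-\|B\|_\infty\tau^{4/5}+2\psi'\ \ge\ \tfrac12\kappa_2\tau^{3/5}+2\psi',
\end{align*}
where $\psi'$ is evaluated at $\log(\tau/\tau_0)$. The last expression is at least $2$ if $\tau\le\tau_0/\mathrm{e}$, and at least $\frac12\kappa_2(\tau_0/\mathrm{e})^{3/5}$ otherwise.
\end{proof}

\begin{lemma}\label{lem-PS}
Let $M>6$ and $\tau_0\le\bar\tau(M)$. Suppose that $h_n\to h$ in $J$ and that
\[
6\le\cI_{h_n}(u_n,\tau_n)\le M,\qquad\dd\cI_{h_n}(u_n,\tau_n)\to0,\qquad\sup_n\tau_n<+\infty.
\]
Then a subsequence converges in $X$ to a critical point $(u,\tau)\in\Lambda\times[\tau_0,+\infty)$ of $\cA_h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-small}, $\tau_n>\tau_0$ for $n$ large. So we may replace $\cI_{h_n}$ by $\cA_{h_n}$ and assume $\tau_n\to\tau\ge\tau_0$. By \eqref{eq-lower}, $\|u_n'\|_{L^2}$ is bounded. For $n$ large the loop $u_n$ meets $D_{R+1}$. Otherwise $\cP\le0$ and the magnetic term vanishes, so that \eqref{eq-KP} would give $\cA_{h_n}(u_n,\tau_n)\le2$.

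Hence, along a subsequence, $u_n\to u$ weakly in $H$ and uniformly. By $(SF)$, $u\in\Lambda$. Testing the differential with $(u_n-u,0)$ gives $\int_0^1\langle u_n',u_n'-u'\rangle\to0$, so the convergence is strong. The limit is a critical point, since $\dd\cA_h(u,\tau)$ is continuous in $(h,u,\tau)$.
\end{proof}

\subsection{The min--max levels}\label{section-3.4}

Let $k$ satisfy $2\pi k\alpha\ge8$. We set
\[
M_k=2\pi k\alpha+C_0+1,\qquad\epsilon_k=\frac{1}{4\pi k\alpha},
\]
and choose $\tau_0=\tau_0(k)>0$ such that
\[
\tau_0<\tau_*,\qquad\tau_0\le\bar\tau(M_k),\qquad2\kappa(\epsilon_k)\tau_0\le\tfrac12 .
\]
From now on $\cI_h$ is the functional with this value of $\tau_0$; it thus depends on $k$. Then we choose $\lambda_0>0$ so small that $\psi(\log(\lambda_0^2\tau_k/\tau_0))\le-C_0-2$. In particular $\lambda_0^2\tau_k<\tau_0$. By \eqref{eq-family},
\begin{equation}\label{eq-boundary}
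\cI_h\circ\gamma_k\le2\pi k\alpha-2\quad\text{on $Z\times\{\lambda_0,2\}$,}\qquad\text{for every $h\in J$.}
\end{equation}
Let $\mathcal{F}_k$ be the set of continuous maps $Z\times[\lambda_0,2]\to\Lambda\times(0,+\infty)$ that are homotopic to $\gamma_k$ relative to $Z\times\{\lambda_0,2\}$. This set does not depend on $h$. We define
\[
b_k(h)=\inf_{\gamma\in\mathcal{F}_k}\ \max\ \cI_h\circ\gamma,\qquad h\in J.
\]

\begin{proposition}\label{prop-levels}
The function $b_k$ is non-decreasing and satisfies \eqref{eq-key}.
\end{proposition}

\begin{proof}
Monotonicity follows from \eqref{eq-convex}, and the upper bound from \eqref{eq-family}. By Lemma~\ref{lem-link}, the image of every $\gamma\in\mathcal{F}_k$ contains a point $(u,\tau_0)$ with $\Theta(u)\ge2\pi k$. At this point the penalization vanishes, and
\[
\cK+\frac{\alpha^2\tau_0}{2}\int_0^1\frac1{|u|^2}\ge\alpha\int_0^1\frac{|u'|}{|u|}\ge2\pi k\alpha.
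\]
By \eqref{eq-lower} with $i=1$ and $\epsilon=\epsilon_k$, we get $\cI_h(u,\tau_0)\ge(1-\epsilon_k)2\pi k\alpha-\frac12=2\pi k\alpha-1$.
\end{proof}

\section{Almost every energy}\label{section-4}

\subsection{The monotonicity argument}\label{section-4.1}

We use the quantitative deformation lemma in the following form, see \cite[Lemma~2.3]{Wi}. Here $S_r$ denotes the closed $r$-neighbourhood of a set $S$.

\begin{lemma}\label{lem-def}
Let $X$ be a Banach space, $\varphi\in\mathcal{C}^1(X)$, $S\subset X$, $b\in\R$ and $\epsilon_0,\mu>0$. Assume that $\|\dd\varphi\|\ge8\epsilon_0/\mu$ on $\{|\varphi-b|\le2\epsilon_0\}\cap S_{2\mu}$. Then there is a continuous map $\eta\colon[0,1]\times X\to X$ such that:
\begin{itemize}
\item[$(i)$] $\eta(t,v)=v$ if $t=0$ or $|\varphi(v)-b|>2\epsilon_0$;
\item[$(ii)$] $\varphi(\eta(t,v))$ is non-increasing in $t$;
\item[$(iii)$] $\varphi(\eta(1,v))\le b-\epsilon_0$ if $v\in S$ and $\varphi(v)\le b+\epsilon_0$.
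\end{itemize}
\end{lemma}

\begin{proposition}\label{prop-struwe}
Suppose that $b_k$ is differentiable at $h\in(h_1,h_2)$, and let $T>b_k'(h)$. Then $\cA_h$ has a critical point $(u,\tau)$ with
\[
\tau\ge\tau_0,\qquad\cA_h(u,\tau)=b_k(h),\qquad\cT_h(u,\tau)\le T.
\]
\end{proposition}

\begin{proof}
Write $b=b_k(h)$, and notice that $[b-1,b+1]\subset[6,M_k]$. Let
\[
S=\{(u,\tau)\in\Lambda\times(0,+\infty)\colon\cT_h(u,\tau)\le T\}.
\]
Assume by contradiction that the statement is false. Then there is $\mu\in(0,1/2)$ such that
\[
\|\dd\cI_h\|\ge\mu\qquad\text{on }\{|\cI_h-b|\le\mu\}\cap S_{2\mu}.
\]
Indeed, otherwise there is a Palais--Smale sequence at level $b$ whose distance from $S$ tends to zero. Its durations are bounded, because $\tau\le\cT_h\le T$ on $S$. By Lemma~\ref{lem-PS} a subsequence converges to a critical point of $\cA_h$ at level $b$ with $\tau\ge\tau_0$. This point belongs to $S$, by the continuity of $\cT_h$.

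Let $\zeta$ be a smooth non-decreasing function, equal to the identity on $(-\infty,b+1]$ and constant on $[b+2,+\infty)$. By $(SF)$, the function $\zeta\circ\cI_h$ extends by that constant to a function $\varphi\in\mathcal{C}^1(X)$. Lemma~\ref{lem-def} applies with $\epsilon_0=\mu^2/8$ and gives a deformation $\eta$.

Choose $\sigma>0$ with $b_k'(h)+3\sigma<T$. For $\epsilon>0$ small we have $T\epsilon\le\epsilon_0$, and there is $\gamma\in\mathcal{F}_k$ with
\[
\max\cI_{h+\epsilon}\circ\gamma\le b+(b_k'(h)+2\sigma)\epsilon.
\]
In particular $\cI_h\circ\gamma\le b+\epsilon_0$. By \eqref{eq-convex}, at each point of the image of $\gamma$ where $\cI_h\ge b-\sigma\epsilon$ we have
\[
\cT_h\le\frac{\cI_{h+\epsilon}-\cI_h}{\epsilon}\le b_k'(h)+3\sigma<T,
\]
so that this point belongs to $S$.

By $(ii)$, the maps $\eta(t,\gamma(\cdot))$ take values in $\{\varphi\le b+\epsilon_0\}$. This set is contained in $\Lambda\times(0,+\infty)$, and $\varphi=\cI_h$ on it. By $(i)$ and \eqref{eq-boundary}, these maps agree with $\gamma_k$ on $Z\times\{\lambda_0,2\}$. Thus $\eta(1,\gamma(\cdot))\in\mathcal{F}_k$. By $(ii)$ and $(iii)$, the maximum of $\cI_h$ on its image is at most $b-\min\{\epsilon_0,\sigma\epsilon\}$. This contradicts the definition of $b$.
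\end{proof}

\subsection{Proof of Theorem~\ref{teo-main}}\label{section-4.2}

Fix $J$ and $T>0$. We perform the truncation \eqref{eq-trunc} with $R\ge R_0$ such that $R>T+1+\max_i|a_i|$. The monotone functions $b_k$ are all differentiable outside a null subset of $J$, and Proposition~\ref{prop-levels} gives
\[
\int_Jb_k'(h)\,\dd h\le b_k(h_2)-b_k(h_1)\le C_0+1.
\]
By Fatou's lemma, $\int_J\liminf_kb_k'(h)\,\dd h\le C_0+1$. Hence
\begin{equation}\label{eq-good}
\liminf_{k\to+\infty}b_k'(h)<T
\end{equation}
for all $h\in(h_1,h_2)$ outside a set of measure at most $(C_0+1)/T$. Recall that $C_0$ does not depend on $R$, and so it does not depend on $T$.

Let $h$ satisfy \eqref{eq-good}. For infinitely many $k$, Proposition~\ref{prop-struwe} provides a critical point $(u_k,\tau^{(k)})$ of $\cA_h$ at level $b_k(h)\ge2\pi k\alpha-1$, with $\tau_0(k)\le\tau^{(k)}\le\cT_h(u_k,\tau^{(k)})\le T$. By Lemma~\ref{lem-proper}, it gives a non-constant periodic solution $x_k$ of the truncated equation, with energy $h$ and period at most $T$. By \eqref{eq-near},
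\[
2\pi k\alpha-1\le4+\kappa_1T\bigl(1+\varrho(u_k)^{-2}\bigr),
\]
and therefore $0<\varrho(u_k)\to0$.

Since $|\dot x_k|<1$, the orbit of $x_k$ has diameter at most $T$. For $k$ large it thus lies in the interior of $D_R$, where the truncation has no effect. So $x_k$ solves the original equation, and the second part of the theorem is proved.

The orbits have positive distances from the centres, and these distances tend to zero. Hence infinitely many of the orbits are distinct as subsets of $\R^d$. The first part of the theorem follows by letting $T\to+\infty$ and exhausting $(h_-,h_+)$ with compact intervals. \qed

\subsection{Proof of Corollary~\ref{cor-uniform} and further remarks}\label{section-4.3}

Take $V=\alpha/|x|+\langle\mathbf{E},x\rangle$ and $A=\frac12\mathbf{B}\wedge x$. Then $(H)$ holds and $h_-=0$. If $\mathbf{E}\ne0$, then $h_+=+\infty$ by \eqref{eq-hplus}. If $\mathbf{E}=0$, consider a circle of radius $r$, centred at the origin and orthogonal to $\mathbf{B}$, run with speed $1/2$. It is contractible in $\R^3\setminus\{0\}$, and with the appropriate orientation $-\langle A,\dot x\rangle=|\mathbf{B}|r/4$. Letting $r\to+\infty$ gives again $h_+=+\infty$. The corollary now follows from Theorem~\ref{teo-main}. \qed

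\begin{remark}\label{rem-range}
For $V=\alpha/|x|$ and $A=0$, clearly $h_-=0$ and $h_+=1$. Along a solution with energy $h$,
\[
\frac{\dd}{\dd t}\frac{\langle x,\dot x\rangle}{\sqrt{1-|\dot x|^2}}=h-\sqrt{1-|\dot x|^2}.
\]
So, if the solution is periodic, $h$ is the mean value of $\sqrt{1-|\dot x|^2}$. As there are no equilibria, $h\in(0,1)$.
\hfill$\lhd$
\end{remark}

\begin{remark}\label{rem-repulsive}
Suppose that, besides the attractive centres, there are finitely many points at which $V\to-\infty$. Then the conclusions of Theorem~\ref{teo-main} hold on the whole half-line $(h_-,+\infty)$. Indeed, given $J=[h_1,h_2]$, choose small balls around these points on which $h_2+V<0$. Inside them, replace $V$ by a regular function satisfying the same inequality. Solutions with energy in $J$ do not enter these balls, and the modified problem has $h_+>h_2$ by \eqref{eq-hplus}.
\hfill$\lhd$
\end{remark}

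\section{The exceptional energies}\label{section-5}

\subsection{Proof of Theorem~\ref{teo-example}}\label{section-5.1}

We identify $\R^2$ with $\mathbb{C}$. The idea is to transplant the Kepler problem at energy $1$ by a holomorphic map that has several zeros and no critical points. Let
\[
w(z)=\int_0^z\mathrm{e}^{\xi^2}\dd\xi,\qquad Y=\frac{w}{w'}.
\]
We regard the entire function $Y$ as a vector field, and write $\partial_Y$ for the derivative along it. Away from the zeros of $w$,
\begin{equation}\label{eq-Y}
\partial_Y|w|=|w|,\qquad\partial_Y|Y|^2=2|Y|^2\operatorname{Re}Y'.
\end{equation}
The function $w$ has a zero other than the origin. Otherwise, by Hadamard's factorization theorem, $w=z\mathrm{e}^{P}$ for a polynomial $P$. Then $w'=(1+zP')\mathrm{e}^P$ could be free of zeros only if $P$ were constant, which is false.

Let $z_1,z_2,\dots$ be the zeros of $w$ other than the origin. Choose a locally finite family of pairwise disjoint closed neighbourhoods $O_n$ of $z_n$, not containing the origin, such that $w$ maps $O_n$ diffeomorphically onto a disc $\{|w|\le\epsilon_n\}$. Let $g(r)=\alpha^2+2\alpha r$. For each $n$, choose a smooth function $g_n$ on $[0,\epsilon_n]$ such that:
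\begin{itemize}
\item $g_n(r)=-r^2$ near $r=0$, and $g_n=g$ near $r=\epsilon_n$;
\item $g_n'(r)>0$ whenever $r>0$ and $g_n(r)\ge0$.
\end{itemize}
Define $Q=g_n(|w|)$ on $O_n$ and $Q=g(|w|)$ elsewhere. By \eqref{eq-Y},
\begin{equation}\label{eq-Q}
\partial_YQ>0\qquad\text{wherever $w\ne0$ and $Q\ge0$.}
\end{equation}

We now correct $Q$ near the origin. Both $w/z$ and $Y/z$ are holomorphic there and of the form $1+O(z^2)$. Hence $Q_0:=|Y/z|^2g(|z|)$ satisfies
\[
Q_0-Q=O(|z|^2),\qquad\nabla(Q_0-Q)=O(|z|).
\]
Let $\chi_0$ be a smooth compactly supported function, equal to $1$ near the origin. We replace $Q$ by $Q+\chi_0(z/\epsilon)(Q_0-Q)$. This changes $\partial_YQ=2\alpha|w|$ by $O(|z|^2)$, uniformly in $\epsilon$, and only where $|z|=O(\epsilon)$. So \eqref{eq-Q} still holds if $\epsilon$ is small.

The function $F=Q/|Y|^2$ extends smoothly to $\mathbb{C}\setminus\{0\}$, since $F=-|w'|^2<0$ near each $z_n$. Near the origin, $F=(1+\alpha/|z|)^2-1$. Let $f\colon\R\to\R$ be smooth and strictly increasing, with $f(r)=\sqrt{1+r}-1$ for $r\ge-1/2$, and set
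\[
V=f\circ F.
\]
Then $V=\alpha/|z|$ near the origin, so $U=V-\alpha/|z|$ is smooth on $\R^2$ and $h_-=0$. Since $V(z_1)<0$, inequality \eqref{eq-hplus} gives $h_+>1$.

A solution $x$ with energy $1$ stays in the set $\{V\ge0\}=\{F\ge0\}$. On this set $w\ne0$ and $Q\ge0$, and in a neighbourhood of it $F=(1+V)^2-1$. In the proper time $s$, defined by $\dd t=(1+V)\,\dd s$, the curve $y(s)=x(t)$ satisfies $y''=\frac12\nabla F(y)$ and $|y'|^2=F(y)$. Since $Y$ is holomorphic, \eqref{eq-Y} and \eqref{eq-Q} give
\[
\frac{\dd}{\dd s}\langle Y(y),y'\rangle=F\operatorname{Re}Y'+\frac12\,\partial_YF=\frac{\partial_YQ}{2|Y|^2}>0.
\]
Therefore $x$ is neither periodic nor constant. \qed

\subsection{Proof of Theorem~\ref{teo-every}}\label{section-5.2}

We modify $V$ outside $D_{\bar R}$ so that $\sup_{|x|\ge\bar R}(h+V)<1$. Then $h<h_+$ by \eqref{eq-hplus}. Choose $h_2\in(h,h_+)$ so close to $h$ that $h_2+V<1$ for $|x|\ge\bar R$ and that, for some $\kappa_3>0$,
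\[
-\langle\nabla V(x),x\rangle-|A(x)+B(x)x|\ge\kappa_3\qquad\text{whenever $h_2+V(x)\ge1$.}
\]
This is possible by \eqref{eq-virial} and compactness, because $h+V\ge1$ in a punctured neighbourhood of the origin.

We apply the construction of Section~\ref{section-3} to $J=[h,h_2]$, with $R\ge\max\{R_0,\bar R\}$. After the truncation \eqref{eq-trunc}, we still have $h_2+V<1$ for $|x|\ge\bar R$. So all solutions with energy in $J$ lie in the interior of $D_{\bar R}$ and solve the original equation.

Fix $k$ with $2\pi k\alpha\ge8$, and take a sequence $h^{(n)}\to h$ of points of $(h,h_2)$ at which $b_k$ is differentiable. By Proposition~\ref{prop-struwe}, there are critical points $(u_n,\tau^{(n)})$ of $\cA_{h^{(n)}}$ with $\tau^{(n)}\ge\tau_0$ and action in $[6,M_k]$. By \eqref{eq-action} and $|\dot x|<1$,
\[
\kappa_3\,\tau^{(n)}\le\kappa_3\,\cT_{h^{(n)}}(u_n,\tau^{(n)})\le\cA_{h^{(n)}}(u_n,\tau^{(n)})\le M_k.
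\]
The durations are thus bounded, and Lemma~\ref{lem-PS} gives a critical point of $\cA_h$ with action at least $6$. By Lemma~\ref{lem-proper}, it corresponds to a non-constant periodic solution with energy $h$. \qed

\end{document}
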